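\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\title{Boolean Functions, Band Sums, and the Complexity of a Knot Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Which Games are Knot Games?}
Draw a trefoil with three crossings, and then erase the information about which strand is on top. Each crossing can be restored in two ways. Name them $0$ and $1$, so that $000$ is the diagram we started with. Then $000$ and $111$ are trefoils, and the other six diagrams are unknots. So if King Lear and Ursula take turns restoring crossings, Lear hoping for a knot and Ursula for the unknot, they may as well throw the drawing away. They are setting three bits, and Lear wins if all three agree.

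This is an instance of \textsc{To Knot or Not to Knot}, the game introduced by Henrich, MacNaughton, Narayan, Pechenik, Silversmith, and Townsend in \emph{A Midsummer Knot's Dream}. A general position is a \emph{pseudodiagram}, a knot diagram in which some crossings are unresolved. It is a \emph{shadow} if all of them are. A move resolves one crossing in either way, and Ursula wins if the finished diagram is the unknot.

\begin{definition}
Let $P$ be a pseudodiagram with exactly $n$ unresolved crossings, the two resolutions of each being named $0$ and $1$. For $x\in\{0,1\}^n$, let $P(x)$ be the corresponding knot. We say that $P$ \emph{realizes} $f:\{0,1\}^n\to\{0,1\}$ if
\[ P(x)\text{ is knotted}\iff f(x)=1. \]
\end{definition}

Which functions can be realized? Will Johnson's thesis \emph{Combinatorial Game Theory, Well-Tempered Scoring Games, and a Knot Game} ends with a form of this question. Johnson sorted the well-tempered Boolean games into $70$ classes, described by a parity and two invariants $u^\pm$ with eight possible values each. His computer searches among pseudodiagrams found only three of the eight. He conjectured that all the possible values nevertheless occur.

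We will see that knots impose no restriction at all.

\begin{theorem}\label{main}
Every Boolean function is realized by a pseudodiagram. Given a formula for the function in disjunctive normal form, such a pseudodiagram can be constructed in polynomial time.
\end{theorem}

This settles both the complexity of the game and Johnson's conjecture.

\begin{theorem}\label{pspace}
Deciding who wins \textsc{To Knot or Not to Knot} on a given pseudodiagram is PSPACE-complete. This remains true if we prescribe who moves first and who moves last.
\end{theorem}

\begin{theorem}\label{values}
Every well-tempered Boolean game is equivalent to a position of \textsc{To Knot or Not to Knot}. That is, all $70$ classes occur.
\end{theorem}

We also show that ``disjunctive'' cannot be replaced by ``conjunctive'' in Theorem~\ref{main} unless NP $=$ coNP. As is usual for board games, Theorem~\ref{pspace} concerns arbitrary positions. We do not determine the complexity of the game on shadows.

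The construction stacks up one braid for each term of the formula. The braids of false terms can be removed, starting from the top. The first true term ties a knot. Every later braid performs a band sum, and so cannot untie it.

\subsection{Earlier work}
Winners have been determined for particular families of shadows, including twist shadows in \emph{A Midsummer Knot's Dream} and sums of rational shadows in Johnson's thesis. Giambrone and Murphy studied a version for links. We know of no earlier hardness result for the game.

The function $x_1\wedge\cdots\wedge x_n$ was already known to be realizable. It corresponds to the knots that are \emph{$n$-adjacent to the unknot}, constructed by Howards and Luecke and by Askitas and Kalfagianni. Howards and Luecke prove that their examples are knotted by showing that a spanning disk would have to avoid the crossing circles, and we borrow this idea in Section~\ref{sec:true}.

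There are also several analogous results in which one \emph{deletes} things instead of changing crossings. Debrunner and Kanenobu built links whose sublinks split in a prescribed pattern. Demaine, Demaine, Minsky, Mitchell, Rivest, and P\u{a}tra\c{s}cu realized all monotone functions as picture-hanging puzzles, and our balanced commutators are the ones used for those puzzles. De Mesmay, Rieck, Sedgwick, and Tancer, and independently Koenig and Tsvietkova, proved that finding a large trivial sublink is NP-hard. Deletion is monotone, since a sublink of an unlink is an unlink. Crossing changes have no such property. We need a single crossing to serve as both $x_i$ and $\neg x_i$, in many terms at once, on a curve with one component.

\section{Some Facts about Knots and Free Groups}
We write $g(K)$ for the genus of a knot $K$, which vanishes only for the unknot.

Let $K'\cup K''$ be a split link, and take an embedded rectangle which meets it exactly in two opposite edges, one on each component. Exchanging these edges for the other two produces a \emph{band sum} of $K'$ and $K''$. The band may be tangled with the link in any way. Gabai and Scharlemann independently proved the following.

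\begin{fact}\label{bandfact}
If $K$ is a band sum of $K'$ and $K''$, then $g(K)\ge g(K')+g(K'')$.
\end{fact}

A \emph{crossing circle} for a crossing is a small circle around its two strands, bounding a disk which they pierce in opposite directions. A full twist along this disk changes the crossing. The next fact is Theorem 4.1 of Howards and Luecke's \emph{Strongly $n$-trivial Knots}. Kalfagianni and Lin later generalized it.

\begin{fact}\label{hl}
Suppose that a diagram of $K$ has $k\ge1$ marked crossings, and that changing any nonempty set of them yields the unknot. Let $L$ be the union of their crossing circles. Then $K$ has a Seifert surface of genus $g(K)$ disjoint from $L$.
\end{fact}

Since $L$ is an unlink, it follows that \emph{if $K$ is also unknotted, then $K\cup L$ is an unlink.}

Finally, we need three classical properties of free groups. They can be found in Lyndon and Schupp's \emph{Combinatorial Group Theory}, where the last one, due to Magnus, is Proposition II.5.8.

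\begin{fact}\label{free}
\begin{description}
\item[(a)] A surjective homomorphism between free groups of the same finite rank is injective.
\item[(b)] Commuting elements of a free group are powers of a common element.
\item[(c)] If $R$ and $R'$ have the same normal closure in a free group, then $R$ is conjugate to $R'$ or to its inverse.
\end{description}
\end{fact}

\section{From Formulas to Pseudodiagrams}
Fix a formula
\[ f=D_1\vee\cdots\vee D_m \]
in the variables $x_1,\ldots,x_n$. Each \emph{term} $D_j$ is a conjunction of \emph{literals} $x_i$ or $\neg x_i$. We may assume that $n\ge1$, since for $n=0$ a circle or a trefoil will do. We may also assume that each term is nonempty and mentions no variable twice: discard repeated literals and contradictory terms, and write $x_1\vee\neg x_1$ for an empty term.

\subsection{Caps and cups}
Think of the page as a vertical plane in space. A \emph{level plane} is a horizontal plane, so it extends in front of the page and behind it. On the line where a level plane meets the page, mark $N=4n+4m$ points. From left to right, they are
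\begin{itemize}
\item a block $a_i,b_i,c_i,d_i$ for each variable $x_i$, and then
\item a block $p_j,q_j,r_j,s_j$ for each term $D_j$.
\end{itemize}
We place $p_j$ and $q_j$ very close together.

The \emph{top} $T$ consists of caps drawn above these points. In a variable block, join $a_i$ to $c_i$ and $b_i$ to $d_i$. These two caps cross once, and this is the $i$th unresolved crossing. The resolution $x_i=0$ puts the cap $a_ic_i$ in front, and $x_i=1$ puts it behind. In a term block, join $p_j$ to $s_j$ and $q_j$ to $r_j$ by nested caps. We write $T(x)$ for the resolved top.

The \emph{bottom} $B$ consists of disjoint cups drawn in the page. The \emph{inner cups} join $b_i$ to $c_i$ and $r_j$ to $s_j$. Call $a_i$ and $p_j$ the entrances of their blocks, and $d_i$ and $q_j$ the exits. The remaining cups join the exit of each block to the entrance of the next, and the last exit to the first entrance.

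Stacking $T$ on $B$ gives a single curve with $n$ kinks and no other crossings. So
\begin{equation}\label{base}
T(x)B\text{ is the unknot for every }x.
\end{equation}
We orient this curve upward at $a_i,b_i,p_j,r_j$ and downward at $c_i,d_i,q_j,s_j$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw (1,1.6) arc (180:0:1);
\draw (2,1.6) arc (180:0:1);
\fill (2.5,2.466) circle (2.5pt);
\draw (5,1.6) arc (180:0:1.5);
\draw (6,1.6) arc (180:0:0.5);
\foreach \x/\y in {1/a,2/b,3/c,4/d,5/p,6/q,7/r,8/s}
  {\draw (\x,1.6)--(\x,1) node[midway,left]{$\y_1$};}
\draw (0.3,0) rectangle (8.7,1);
\node at (4.5,0.5){$\beta_1$};
\draw (2,0) arc (180:360:0.5);
\draw (4,0) arc (180:360:0.5);
\draw (7,0) arc (180:360:0.5);
\draw (1,0) arc (180:360:2.5 and 1.1);
\end{tikzpicture}
\caption{The pseudodiagram for one variable and one term. The dot is the unresolved crossing.}
\end{center}
\end{figure}

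\subsection{Braids}
Base all loops in a level plane far in front of the page. For a marked point $z$, let $t(z)$ be the loop which goes straight to $z$, passes it on the left, crosses behind it, and returns on the right. To each literal we assign a loop:
\[ \gamma(x_i)=t(a_i)\,t(c_i),\qquad \gamma(\neg x_i)=t(a_i)\,t(b_i)\,t(c_i)\,t(b_i)^{-1}. \]
Let $\alpha(x_i)$ be a short arc from $a_i$ to $c_i$ passing in front of $b_i$, and let $\alpha(\neg x_i)$ be one passing behind $b_i$. For a literal $\ell$ in the variable $x_i$, the loop $\gamma(\ell)$ has two properties:
\begin{itemize}
\item It is homotopic to a loop that goes around $\alpha(\ell)$ without meeting it.
\item It becomes trivial when the punctures $a_i$ and $c_i$ are filled in.
\end{itemize}

Write $[y,z]=yzy^{-1}z^{-1}$, and define the \emph{balanced commutator} of a list by $C(y_0)=y_0$ and
\[ C(y_0,\ldots,y_k)=\big[\,C(y_0,\ldots,y_{\lfloor k/2\rfloor}),\ C(y_{\lfloor k/2\rfloor+1},\ldots,y_k)\,\big]. \]
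This word has length at most $4^{\lceil\log_2(k+1)\rceil}\le4(k+1)^2$ in its entries, and it is trivial whenever one of its entries is.

\begin{definition}
For the term $D_j=\ell_1\wedge\cdots\wedge\ell_k$, let
\[ w_j=C\big(t(r_j)\,t(d_1),\ \gamma(\ell_1),\ \ldots,\ \gamma(\ell_k)\big). \]
Let $\beta_j$ be the following pure braid, read from top to bottom. The pair $p_j,q_j$ moves straight to the front, travels along the loop $w_j$, and moves straight back. The two points move together by translation, and all other points stay fixed. Finally, let
\[ P=T\beta_1\beta_2\cdots\beta_mB. \]
\end{definition}

Up to isotopy, $\beta_j$ depends only on the homotopy class of $w_j$ in the complement of the fixed points. Drawing it one letter at a time costs $O(N)$ crossings per letter. So $P$ can be constructed in polynomial time. Its only unresolved crossings are the $n$ crossings of $T$.

\section{False Terms and Later Terms}
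A false term can be removed, provided that it is directly beneath the caps.

\begin{lemma}\label{false}
If $D_j(x)=0$, then the tangle $T(x)\beta_j$ is isotopic to $T(x)$, keeping the endpoints fixed.
\end{lemma}
\begin{proof}
Let $\ell$ be a literal of $D_j$ which is false at $x$. Let $x_i$ be its variable, and put $\alpha=\alpha(\ell)$. If $\ell=x_i$, then $\alpha$ passes in front of $b_i$, and the cap $a_ic_i$ passes in front of the cap $b_id_i$. If $\ell=\neg x_i$, both pass behind. In either case, the cap $a_ic_i$ and the arc $\alpha$ bound a disk above $\beta_j$ whose interior misses $T(x)$.

Every entry of the commutator $w_j$ can be drawn disjoint from $\alpha$. For $\gamma(\ell)$ this is the first property above, and the other entries do not involve $a_i$, $b_i$, or $c_i$. So we may assume that the moving pair never meets $\alpha$. The disk then extends downward through $\beta_j$ as a vertical wall over $\alpha$.

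Slide the cap down this disk, to a level just above the bottom at which the pair has finished moving. Above that level the strands $a_i$ and $c_i$ are now missing. In their absence $\gamma(\ell)$ is trivial, and therefore so is $w_j$. Contracting $w_j$ makes the strands $p_j$ and $q_j$ vertical. Now slide the cap back up the same disk. The result is $T(x)$.
\end{proof}

A false term lying beneath a true one need not be removable. But no term, true or false, can undo the work of those above it. For $0\le j\le m$, write
\[ K_j(x)=T(x)\beta_1\cdots\beta_jB. \]

\begin{lemma}\label{later}
For every $x$ and every $j\ge1$, the knot $K_j(x)$ is a band sum of $K_{j-1}(x)$ and an unknot. So if $K_{j-1}(x)$ is knotted, then $K_j(x)$ is too.
\end{lemma}
\begin{proof}
As the pair $p_j,q_j$ moves through $\beta_j$, the segment between them sweeps out a band. Delete the two long edges of this band from $K_j(x)$, and insert its two short edges. This gives a link in which all the surviving strands of $\beta_j$ are vertical.

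One component $O$ consists of the upper short edge, the strands $p_j,q_j$ above it, the two caps of block $j$, the strands $r_j,s_j$, and their inner cup. It is a simple closed curve in the page. Let $E$ be the disk that it bounds there. Within the earlier braids, $E$ meets each level plane in the segments $p_jq_j$ and $r_js_j$. The earlier moving pairs cross the page only near the variable blocks and their own blocks. So $E$ misses the other component $K'$, and $O$ is an unknot split from $K'$.

The link $K'\cup O$ is also obtained from $K_{j-1}(x)$, by cutting a flat vertical band between $p_j$ and $q_j$ below $\beta_{j-1}$. That flat band and $E$ together form a disk, across which $K_{j-1}(x)$ is isotopic to $K'$. This proves the first claim, and the second follows from Fact~\ref{bandfact}.
\end{proof}

\section{True Terms}\label{sec:true}
It remains to show that a single true term ties a knot. We begin with the algebra. Let $k\ge1$, let $F$ be the free group on $\mu,\nu,\lambda_1,\ldots,\lambda_k$, and put
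\[ W=C\big(\nu\mu^{-1},[\mu,\lambda_1],\ldots,[\mu,\lambda_k]\big),\qquad R=\nu W\mu^{-1}W^{-1}. \]

\begin{lemma}\label{algebra}
The elements $R$ and $\nu\mu^{-1}$ have different normal closures in $F$.
\end{lemma}
\begin{proof}
We first show that $W\ne1$, by induction through the definition of $C$. The individual entries are nontrivial. Suppose that $Y$ and $Z$ are the nontrivial balanced commutators of the two halves of some sublist. The second half has an entry $[\mu,\lambda_i]$, and $\lambda_i$ does not occur in the first half. The endomorphism $\theta$ which kills $\lambda_i$ and fixes the other generators therefore fixes $Y$ and kills $Z$. If $Y$ and $Z$ commuted, they would be powers of a common element, by Fact~\ref{free}(b). Since $F$ is torsion-free, $\theta$ would kill that element, and hence $Y$. So $[Y,Z]\ne1$.

As $W$ is a nontrivial commutator, it is not of the form $\nu^a\mu^b$. So we can write $W=\nu^aV\mu^b$, where $V$ is a nonempty reduced word which neither begins with $\nu^{\pm1}$ nor ends with $\mu^{\pm1}$. Then $R$ is conjugate to $\nu V\mu^{-1}V^{-1}$. This word is cyclically reduced and has length at least four, so it is not conjugate to $(\nu\mu^{-1})^{\pm1}$. Now apply Fact~\ref{free}(c).
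\end{proof}

\begin{lemma}\label{true}
If $D_j(x)=1$, then $J=T(x)\beta_jB$ is knotted.
\end{lemma}
\begin{proof}
Let $D_j$ have $k$ literals. For each variable $x_i$ occurring in $D_j$, let $L_i$ be a horizontal circle around the strands $b_i$ and $c_i$, just below the $i$th crossing and above $\beta_j$. These strands have opposite orientations, so $L_i$ is a crossing circle. Let $L$ be the union of the $k$ circles, and index the generators $\lambda_i$ of $F$ by the same $k$ variables.

Changing any nonempty set of these $k$ crossings makes $D_j$ false. By Lemma~\ref{false} and (\ref{base}), the result is the unknot. Suppose for a contradiction that $J$ is unknotted too. By Fact~\ref{hl}, $J\cup L$ is then an unlink, so
\[ \pi=\pi_1\big(S^3\setminus(J\cup L)\big) \]
is free of rank $k+1$.

Let $G$ be the quotient of $F$ by the normal closure of $R$. We construct a homomorphism $\pi\to G$ by labelling the arcs of the diagram of $J\cup L$ so as to satisfy the Wirtinger relations. Our convention is that the loop $t(z)$ represents the label of an upward strand, and the inverse of the label of a downward strand. We repeatedly use the following observation: an arc which passes under two oppositely oriented arcs with equal labels comes out with the label it had before. So we need not mention the short arcs between two such undercrossings.

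\begin{itemize}
\item Label the two caps of the block of $D_j$ with $\nu$, and all other caps with $\mu$. At each crossing of $T(x)$, all the labels agree.
\item Label $L_i$ with $\lambda_i$. Its back half passes under two opposite strands labelled $\mu$. Its front half passes over them, and for a suitable orientation of $L_i$ it changes both their labels to $\lambda_i\mu\lambda_i^{-1}$.
\item In $\beta_j$, the two moving strands have opposite orientations. They start with equal labels and pass under the same arcs, so their labels stay equal. Hence every fixed strand keeps its label.
\item As the pair travels along a letter $t(z)^{\pm1}$, it passes under the strand $z$ once, and its label is conjugated by the value of that letter. The values of the entries of $w_j$ are
\[ t(r_j)t(d_1)\mapsto\nu\mu^{-1},\qquad \gamma(x_i),\ \gamma(\neg x_i)\mapsto\mu\lambda_i\mu^{-1}\lambda_i^{-1}. \]
(The two literals have the same value because $t(b_i)t(c_i)\mapsto1$.) So $w_j\mapsto W$, and the pair reaches the bottom with the label $W^{-1}\nu W$.
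\item Each cup must join equal labels. This is automatic except for the cups at $p_j$ and $q_j$. Both of these require $W^{-1}\nu W=\mu$, which holds in $G$.
\end{itemize}
Every generator of $G$ occurs as a label, so $\pi\to G$ is surjective.

Setting $\nu=\mu$ kills $W$, and therefore $R$. This gives a second surjection, from $G$ to the free group $F'$ on $\mu$ and the $\lambda_i$. The composite
\[ \pi\to G\to F' \]
is a surjection between free groups of rank $k+1$, so it is injective by Fact~\ref{free}(a). Since the first map is onto, the second is injective. Thus $F\to G$ and $F\to F'$ have the same kernel. But these kernels are the normal closures of $R$ and $\nu\mu^{-1}$, contradicting Lemma~\ref{algebra}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
We check that $P$ realizes $f$. If $f(x)=0$, then Lemma~\ref{false} removes $\beta_1$, then $\beta_2$, and so on. So $P(x)$ is the unknot $T(x)B$.

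If $f(x)=1$, let $D_j$ be the first true term. Lemma~\ref{false} removes $\beta_1,\ldots,\beta_{j-1}$ from $K_j(x)$, leaving $T(x)\beta_jB$. This is knotted by Lemma~\ref{true}. Then $K_{j+1}(x),\ldots,K_m(x)=P(x)$ are knotted by Lemma~\ref{later}.

Every Boolean function has a disjunctive normal form, so we are done.
\end{proof}

\section{Who Wins?}
In a \emph{Maker--Breaker game}, we are given a formula in disjunctive normal form with no negations. The players alternately choose unset variables, Maker setting them to $1$ and Breaker to $0$. Maker moves first, and wins if the formula ends up true. Schaefer proved that deciding the winner is PSPACE-complete.

\begin{proof}[Proof (of Theorem~\ref{pspace})]
Hass, Lagarias, and Pippenger showed that unknottedness is in NP, and hence in PSPACE. A play has only one move for each unresolved crossing, so a depth-first search of the game tree takes polynomial space.

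For hardness, apply Theorem~\ref{main} to the formula of a Maker--Breaker game, and cast Lear as Maker. The only difference between the two games is that Lear and Ursula may choose either value for a variable. This does not change the winner. Whoever wins the Maker--Breaker game follows the same strategy, pretending that the opponent always chooses the expected value. The formula is monotone, so the real final assignment is at least as favorable as the pretended one.

To make Ursula move first, add a new variable $z$ and a new term consisting of $z$ alone. She loses unless she sets $z=0$ at once, which leaves the original game with Lear to move.

To change who moves last, add a variable that occurs in no term. This does not change the winner of a Maker--Breaker game either. The winner treats a move there as a pass, and an opponent's pass can be handled by pretending that the opponent has taken some other free variable.
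\end{proof}

\section{All Seventy Values}
For a Boolean function $f$, let $\Gamma(f)$ be the game in which the players alternately set a variable to either value, and the final score is $f(x)$. Left (Lear) wants a high score and Right (Ursula) a low one. A pseudodiagram realizing $f$ has exactly the game tree of $\Gamma(f)$. So by Theorem~\ref{main}, it is enough to find a game $\Gamma(f)$ in each of Johnson's classes.

We recall what we need from his thesis. A \emph{well-tempered game} is a finite game with an integer score in which all plays have the same parity of length. It is \emph{Boolean} if its scores are $0$ or $1$. We write $G\approx H$ if $G$ and $H$ give the same outcomes when added to any well-tempered game, and $G\gtrsim H$ if those of $G$ are always at least as high. Each game $G$ has an \emph{upside} $G^+$ and a \emph{downside} $G^-$, which determine it up to $\approx$. These belong to a class of games called \emph{i-games}, which are their own sides. Let
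\[ U=\{0,\tfrac14,\tfrac38,\tfrac12,\tfrac12{*},\tfrac58,\tfrac34,1\}. \]
This set of partizan games is ordered as written, except that $\frac12$ and $\frac12{*}$ are incomparable.

\begin{fact}[Johnson, Sections 9.3, 9.5, 10.2, 10.3, 12.3, and 12.6]\label{theory}
\mbox{}
\begin{description}
\item[(a)] A Boolean game has Boolean sides. The even Boolean i-games, up to $\approx$, form a poset isomorphic to $U$. So an even Boolean game $G$ is classified by the elements $u^-(G)\le u^+(G)$ of $U$ corresponding to its sides. Adding a dummy move changes the parity and preserves $u^\pm$. This gives $2\cdot35=70$ classes.
\item[(b)] The constant games $0$ and $1$ have $u^\pm=0$ and $u^\pm=1$, and $\Gamma(x_1)$ has $u^\pm=\frac12{*}$. A second-player win has $(u^-,u^+)=(0,1)$ if it is even, and $u^\pm=\frac12$ if it is odd.
\item[(c)] For an integer-valued function $h$, let $\tilde h(G_1,\ldots,G_k)$ be the game in which the $G_i$ are played side by side and their scores are combined by $h$. If $h$ is order-preserving, then $\tilde h$ respects $\approx$, preserves i-games, and satisfies
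\[ \tilde h(G_1,\ldots,G_k)^\pm\approx\tilde h(G_1^\pm,\ldots,G_k^\pm). \]
\item[(d)] For $h=\vee$, the value $u^\pm(G\vee H)$ is the greatest element of $U$ which is $\le u^\pm(G)+u^\pm(H)$. For $h=\wedge$, the value $u^\pm(G\wedge H)$ is the least element of $U$ which is $\ge u^\pm(G)+u^\pm(H)-1$.
\item[(e)] The i-games form a partially ordered group modulo $\approx$, with $A-A\approx0$. If $A\gtrsim0$ is an i-game, then replacing each of its scores $z$ by $\min(z,0)$ gives a game $\approx0$.
\end{description}
\end{fact}

Call a game of the form $\Gamma(f)$ a \emph{function game}. If $G_1,\ldots,G_k$ are function games and $h$ is Boolean, then $\tilde h(G_1,\ldots,G_k)$ is a function game too: substitute the functions into $h$, using disjoint sets of variables. Also $1-\Gamma(f)=\Gamma(1-f)$, because the two players have the same moves. An unused variable is a dummy move, so we can adjust parities freely.

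\begin{lemma}\label{eight}
For every $u\in U$, some function game has $u^+=u^-=u$.
\end{lemma}
\begin{proof}
The constants give $0$ and $1$, and $V=\Gamma(x_1)$ gives $\frac12{*}$.

For $\frac12$ we use Johnson's modified Projective Hex, and recall why it works. The six-vertex projective plane has vertex set $\mathbb Z/5\cup\{\infty\}$ and faces $\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$. Of any two complementary triples, exactly one is a face, and the link of every vertex is a pentagon. Put a variable on each vertex. Let $\varphi=1$ if there are at least four ones, or if there are three ones and they form a face. Then a face all of whose variables equal $\varepsilon$ forces $\varphi=\varepsilon$.

Suppose that one vertex has been set to $\varepsilon$. A player who wants $\varphi=\varepsilon$ can get it, moving second. The opponent's move leaves a path of four vertices in the pentagon. Our player sets an interior vertex of this path to $\varepsilon$, and next turn does the same to one of its two neighbors.

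Now let $Y=\Gamma(\varphi+z\bmod2)$, where $z$ is a seventh variable. If the first player sets a vertex to $\varepsilon$, the second player sets $z$ so as to want $\varphi=\varepsilon$. If the first player sets $z$, the second player sets a vertex to the value now wanted. So $Y$ is an odd second-player win, and $u^\pm(Y)=\frac12$.

By Fact~\ref{theory}(d), the remaining values come from combining independent copies of $V$ and $Y$:
\[ \begin{array}{c|cccc}
G & V\wedge Y & V\wedge(V\vee Y) & V\vee(V\wedge Y) & V\vee Y\\ \hline
u^\pm(G) & 1/4 & 3/8 & 5/8 & 3/4
\end{array} \]
\end{proof}

To separate the two sides, we adapt the argument by which Johnson shows, in his Section 10.3, that all pairs of sides occur among abstract games.

\begin{proof}[Proof (of Theorem~\ref{values})]
Let $u_0\le u_1$ be elements of $U$. By Lemma~\ref{eight}, there are even function games $A_0$ and $A_1$ with $u^\pm(A_i)=u_i$. Both are equivalent to Boolean i-games, and $A_1\gtrsim A_0$. Let $X=\Gamma(x_1+x_2\bmod2)$. This is an even second-player win, so $X^-\approx0$ and $X^+\approx1$.

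Define order-preserving functions on the integers by
\[ \kappa(z)=\max(0,\min(1,z)),\qquad \delta_0(z)=\min(z,0),\qquad \delta_1(z)=z. \]
Since $\delta_0\le\delta_1$, the Boolean function
\[ h(y_0,y_1,z,\xi)=\kappa\big(y_0+\delta_\xi(y_1+z-1)\big) \]
is order-preserving in all four arguments. Let
\[ G=\tilde h(A_0,\ A_1,\ 1-A_0,\ X), \]
which is an even function game. By Fact~\ref{theory}(c), we may compute its sides as though $A_0$ and $A_1$ were i-games. Using parts (c) and (e),
\begin{align*}
G^+&\approx\tilde\kappa\big(A_0+(A_1-A_0)\big)\approx\tilde\kappa(A_1)=A_1,\\
G^-&\approx\tilde\kappa\big(A_0+\tilde\delta_0(A_1-A_0)\big)\approx\tilde\kappa(A_0)=A_0.
\end{align*}
So $(u^-(G),u^+(G))=(u_0,u_1)$. This gives all $35$ even classes, and an unused variable gives the odd ones. Theorem~\ref{main} turns each of these function games into a pseudodiagram.
\end{proof}

\section{Solitaire and Further Remarks}
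Theorem~\ref{main} shows that Ursula has a hard time even without an opponent.

\begin{corollary}
Deciding whether a pseudodiagram has an unknotted resolution is NP-complete. Counting its unknotted resolutions is \#P-hard.
\end{corollary}
\begin{proof}
Membership in NP follows from the theorem of Hass, Lagarias, and Pippenger. Given a formula in conjunctive normal form, apply Theorem~\ref{main} to its negation. The unknotted resolutions are exactly the satisfying assignments.
\end{proof}

Lear's solitaire is different, and this explains the choice of normal form in Theorem~\ref{main}.

\begin{theorem}
Deciding whether every resolution of a pseudodiagram is unknotted is in NP. Consequently, unless NP $=$ coNP, no polynomial-time algorithm turns each formula in conjunctive normal form into a pseudodiagram realizing it.
\end{theorem}
\begin{proof}
Choose one resolution $K$, and let $L$ consist of a crossing circle for each unresolved crossing. If every resolution is unknotted, then $K\cup L$ is an unlink, by Fact~\ref{hl}. Conversely, if $K\cup L$ is an unlink, then twisting along components of $L$ leaves $K$ unknotted. Recognizing unlinks is in NP, by the work of Hass, Lagarias, and Pippenger; see Part I of \emph{The Unbearable Hardness of Unknotting}. An algorithm as in the statement would therefore put unsatisfiability in NP.
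\end{proof}

Our constructions depend on a large supply of crossings that are already resolved, and they do not seem to adapt to shadows. We leave open whether the winner on every shadow can be found in polynomial time. By Theorem~\ref{pspace}, such a solution could not extend to all the later positions of the game unless P $=$ PSPACE.

\appendix
\section{Bibliography}
\begin{itemize}
\item Askitas, N. and E. Kalfagianni. ``On Knot Adjacency.'' \emph{Topology Appl.} 126 (2002).
\item Debrunner, H. ``\"Uber den Zerfall von Verkettungen.'' \emph{Math. Z.} 85 (1964).
\item Demaine, E., M. Demaine, Y. Minsky, J. Mitchell, R. Rivest, and M. P\u{a}tra\c{s}cu. ``Picture-Hanging Puzzles.'' \emph{Theory Comput. Syst.} 54 (2014), 531--550.
\item de Mesmay, A., Y. Rieck, E. Sedgwick, and M. Tancer. ``The Unbearable Hardness of Unknotting.'' arXiv:1810.03502.
\item Gabai, D. ``Genus is Superadditive under Band Connected Sum.'' \emph{Topology} 26 (1987), 209--210.
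\item Giambrone, A. and J. Murphy. ``The Linking-Unlinking Game.'' arXiv:1807.11026.
\item Hass, J., J. Lagarias, and N. Pippenger. ``The Computational Complexity of Knot and Link Problems.'' \emph{J. ACM} 46 (1999), 185--211.
\item Henrich, A., N. MacNaughton, S. Narayan, O. Pechenik, R. Silversmith, and J. Townsend. ``A Midsummer Knot's Dream.'' arXiv:1003.4494.
\item Howards, H. and J. Luecke. ``Strongly $n$-trivial Knots.'' \emph{Bull. London Math. Soc.} 34 (2002). Theorem numbering follows arXiv:math/0004183.
\item Johnson, W. \emph{Combinatorial Game Theory, Well-Tempered Scoring Games, and a Knot Game.} arXiv:1107.5092. See also arXiv:1107.2635 and arXiv:1112.3610.
\item Kalfagianni, E. and X.-S. Lin. ``Knot Adjacency, Genus and Essential Tori.'' arXiv:math/0403024.
\item Kanenobu, T. ``Hyperbolic Links with Brunnian Properties.'' \emph{J. Math. Soc. Japan} 38 (1986).
\item Koenig, D. and A. Tsvietkova. ``NP-hard Problems Naturally Arising in Knot Theory.'' arXiv:1809.10334.
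\item Lyndon, R. and P. Schupp. \emph{Combinatorial Group Theory.} Springer, 1977.
\item Schaefer, T. ``On the Complexity of Some Two-Person Perfect-Information Games.'' \emph{J. Comput. System Sci.} 16 (1978), 185--225.
\item Scharlemann, M. ``Sutured Manifolds and Generalized Thurston Norms.'' \emph{J. Differential Geom.} 29 (1989), 557--614.
\end{itemize}
\end{document}
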